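\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{\bf Exact balanced dynamics for particles in general relativity:\\
the null gauge monopole at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the null gauge balanced equations of motion of Gallo and Moreschi,
with no truncation in $G$ and no symmetry assumption.

For every $L$ we solve the components $l\leqslant L$ of the monopole field
equation exactly, by a convergent series in $G$, for an arbitrary future
timelike momentum flux.

When all the components are imposed, the monopole is a vacuum
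Robinson--Trautman spacetime. We bound its luminosity from below in terms of
the ratio $\mu$ of the Bondi mass to the final mass. The bound is
asymptotically sharp as $\mu\to1$, and has the optimal order $\mu/\ln\mu$ as
$\mu\to\infty$. The back reaction therefore decays as $e^{-4u/M}$, after an
explicit delay that depends only on the initial and final masses.

We then determine the momentum histories of these spacetimes. A sequence of
momenta is realized if and only if each loss of momentum is future timelike.
In particular, every recoil speed below that of an ideal photon rocket occurs
in vacuum.
\end{abstract}

\section{Introduction}

The detection of gravitational waves from compact binaries\cite{Abbott} has
created a demand for dynamical models that include radiation reaction and are
cheap to integrate. In the program of Gallo and
Moreschi\cite{GMgeneral,GMharmonic,GMnull}, the reaction on each body is
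obtained by balancing the momentum that it radiates to null infinity.

Their null gauge model\cite{GMnull} represents a body $A$ by a monopole metric
determined by one scalar $V$, while the rest of the system, $B$, provides a
force. They obtain equations of motion of second order in the acceleration, and
treat the $l=0$ and $l=1$ components of the field equation at orders $G^2$ and
$G^3$, with an axisymmetric ansatz that stops at the quadrupole. They propose
two ways forward: to impose further components $l=2,3,\dots$, or to couple the
motion to the complete field equation. In the second case they expect
convergence to a solution driven by the acceleration. Here we carry out both
proposals analytically.

The complete field equation is that of Robinson and Trautman\cite{RT}, which is
the Calabi flow on the sphere\cite{Tod}. Its solutions exist for all future
times and converge to a boosted Schwarzschild solution\cite{Chrusciel}.
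Lyapunov functionals and late time expansions were studied in
\cite{Lukacs,Singleton,ChruscielSingleton,Frittelli}, and a recent account of
the balance laws is \cite{Barnich}. The expansions give the decay rate of each
solution, with constants that depend on that solution. The recoil has been
computed numerically for particular families of data\cite{MacedoSaa,Aranha}.
Arbitrary motions are known to be possible when null matter is
emitted\cite{Kinnersley,Dain}, and propulsion by gravitational waves has been
treated perturbatively\cite{BonnorPiper}.

We obtain three results which, to our knowledge, are new. First, any finite
number of components of the field equation can be solved exactly, with any
prescribed timelike flux. Second, the complete equation obeys an explicit decay
estimate, valid for data of any size, that involves no derivatives of the data.
Third, the only restriction on the sequence of momenta of a vacuum monopole is
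that the radiated momentum be timelike.

Section \ref{sec:mono} sets up the model. Section \ref{sec:finite} treats
finitely many components of the field equation, and section \ref{sec:complete}
treats all of them. In section \ref{sec:final} we discuss the consequences for
binary systems. Two analytic tools are derived in the appendix.

\section{The monopole in the null gauge}\label{sec:mono}

\subsection{The world line and the metric}

The particle follows a world line in a flat background of signature $(+---)$,
with proper time $u$, velocity $\bv$ and acceleration $\mathbf a=\dot\bv$. We
write $\hat l=(1,n)$, with $n=(n_1,n_2,n_3)$ on the unit sphere, and
$V_\eta=\bv\cdot\hat l$. Brackets $\av{\,\cdot\,}$ denote the average over the
unit sphere, $\Delta$ its Laplacian and $d\Omega^2$ its metric. The monopole
line element is\cite{GMnull}
\begin{equation}\label{eq:metric}
ds^2=\Big(K-2r\frac{\dot V}{V}-\frac{2M}{r}\Big)du^2+2\,du\,dr
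-\frac{r^2}{V^2}\,d\Omega^2 ,
\qquad K=V^2(1+\Delta\ln V);
\end{equation}
where $M>0$ is constant and $V(u,n)$ is smooth and positive.

The edth operator is normalized by $\bar\eth\eth=\frac12\Delta$ on scalars. The
operator
\begin{equation}
D=\bar\eth^2\eth^2=\tfrac14\Delta(\Delta+2)
\end{equation}
has eigenvalues $\frac14(l-1)l(l+1)(l+2)$. Its kernel is spanned by the
components of $\hat l$, and its first positive eigenvalue is $6$. The only
Ricci component of (\ref{eq:metric}) is $\Phi_{22}=-V^3\cE/r^2$,
with\cite{Dain,GMnull}
\begin{equation}\label{eq:E}
\cE=M\,\partial_u V^{-3}-DV+\frac{\eth^2V\,\bar\eth^2V}{V} .
\end{equation}

\subsection{Momentum and flux}

The Bondi momentum and its flux are
\begin{equation}\label{eq:PF}
\cP=M\av{V^{-3}\hat l},\qquad \cF=\av{V^{-1}|\eth^2V|^2\,\hat l};
\end{equation}
and the $l=0,1$ components of $\cE=0$ are the balance law
\begin{equation}\label{eq:balance}
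\dot\cP=-\cF .
\end{equation}

We will use the standard Lorentz covariance of these expressions. The scalars
$V$, $|\eth^2V|$ and $DV$ transform as functions on the light cone that are
homogeneous of degrees $1$, $-1$ and $-3$, and the average of a function of
degree $-2$ is invariant. Thus $\cP$ and $\cF$ are vectors, $\av{V^{-2}}$ is
invariant, and Lorentz transformations map solutions to solutions.

Each vector in (\ref{eq:PF}) is the average of $\hat l$ against a continuous
nonnegative function. Hence $\cP$ is future timelike, and $\cF$ is future
timelike or zero. We define the Bondi mass $m$, the Bondi velocity $U$, the
mass ratio $\mu$ and the luminosity $\Lambda$ by
\begin{equation}
\cP=mU,\qquad U\cdot U=1,\qquad \mu=m/M,\qquad \Lambda=U\cdot\cF .
\end{equation}
Then (\ref{eq:balance}) gives the usual rocket relations
\begin{equation}\label{eq:rocket}
M\dot\mu=-\Lambda,\qquad \mu\,|\dot U|\leqslant-\dot\mu ;
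\end{equation}
where $|\dot U|^2=-\dot U\cdot\dot U$.

\subsection{The coupled system}

The part orthogonal to $\bv$ of the balanced equations of motion of
\cite{GMnull} is
\begin{equation}\label{eq:eom}
\mathbf a=\mathbf f_\perp-\frac{1}{M\Upsilon}\,\cF_\perp .
\end{equation}
Here $\Upsilon^{-2}=g_B(\bv,\bv)$, where $g_B$ is the metric of system $B$. The
vector $\mathbf f$ collects the force exerted by $B$ and the second order terms
with coefficients $\alpha$ and $\beta$. Its form will not matter.

In \cite{GMnull} one writes $V=V_\eta(1+\hat\gamma V_{\hat\gamma})$, expands in
$\hat\gamma$, and takes the dipole of $V_{\hat\gamma}$ to be proportional to
the acceleration. We do not make this ansatz, and work with $V$ itself. Note
that the world line does not appear in (\ref{eq:E}). It only selects the frame
in which $\cE$ is decomposed into spherical harmonics.

\section{Monopole dynamics with finitely many components of the field equation}
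\label{sec:finite}

\subsection{The data and the angular decomposition}

Let us fix $L\geqslant1$ and a compact interval $I$ of the time $u$. We
introduce a parameter $\epsilon$, which will be $G$ or $\sqrt G$. A quantity is
called \emph{regular} if it is smooth in all its arguments, holomorphic in
$\epsilon$ on a fixed disc around $0$, and real for real $\epsilon$.

The data are a regular mass $M(\epsilon)$, positive for small $\epsilon>0$, and
regular future timelike vectors $\bv$, $q$ and $J$, functions of
$(\epsilon,u)$, such that
\begin{equation}\label{eq:data}
\bv\cdot\bv=1,\qquad M(0)=0,\qquad M\dot q=-\epsilon^2J .
\end{equation}
We look for a monopole with momentum $Mq$ and flux $\epsilon^2J$.

Let $T_L$ be the space of functions $V_\eta Y$, where $Y$ is a polynomial of
degree at most $L$ in the components of $\hat l/V_\eta$. These $Y$ are the
combinations of harmonics with $l\leqslant L$ of the instantaneous rest frame.
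A basis of $T_L$ is $\phi_i=V_\eta^{1-L}Y_i$, where the $Y_i$ are the real
harmonics with $l\leqslant L$ of a fixed inertial frame. By covariance, the
components $l\leqslant L$ of the field equation in the rest frame are
\begin{equation}\label{eq:EL}
\av{\cE\,\phi_i}=0,\qquad i=1,\dots,(L+1)^2 .
\end{equation}

Differentiating $\phi_i$ gives $\dot\phi_i\in T_{L+1}$. Since $D$ is diagonal
in the rest frame, we also have $D\phi_i\in V_\eta^{-4}T_L$. Therefore
\begin{equation}\label{eq:inclusions}
\phi_i,\quad \dot\phi_i,\quad (q\cdot\hat l)^4D\phi_i\quad
\text{all belong to } T_{L+4} .
\end{equation}
The components of $\hat l$ belong to $T_L$. We denote by $\Pi$ the orthogonal
projection onto $T_{L+4}$ for the bilinear form $\av{fg}$.

\subsection{The ansatz}

For a future timelike vector $p$ let
\begin{equation}
S_p=\frac{(p\cdot p)^2}{(p\cdot\hat l)^3}>0 .
\end{equation}
Evaluating in the rest frame of $p$, one finds $\av{S_p\hat l}=p$. The function
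$V_q=S_q^{-1/3}$ is proportional to $q\cdot\hat l$. It describes Kinnersley's
photon rocket\cite{Kinnersley} with momentum $Mq$, and satisfies $\eth^2V_q=0$.
From (\ref{eq:data}),
\begin{equation}
M\partial_uS_q=-\epsilon^2S',\qquad
S'=J^\nu\frac{\partial S_q}{\partial q^\nu},\qquad \av{S'\hat l}=J .
\end{equation}
So $S_J-S'$ has no $l=0,1$ part, and there is a unique $H$ with
\begin{equation}\label{eq:H}
DH=S_J-S',\qquad \av{V_q^{-4}H\,\hat l}=0 .
\end{equation}
The second condition fixes the part of $H$ in the kernel of $D$.

We will replace the photons by gravitational waves with the angular
distribution $S_J$. The idea that short waves imitate null matter goes back to
Isaacson and Burnett\cite{Isaacson,Burnett}, and the use of oscillations to
produce a prescribed quadratic term goes back to Nash\cite{Nash}. We set
\begin{align}
V^{-3}&=V_q^{-3}-3V_q^{-4}\big(\epsilon h+\epsilon^2H\big),\label{eq:ansatz}\\
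h&=\frac{V_q^4}{k^2}\,(1-\Pi)\Big[V_q^{-4}A\sum_{j=1}^3\cos(kn_j)\Big],
\qquad
A=e^{\xi/2}\Big(\frac{8V_qS_J}{1+n_1^4+n_2^4+n_3^4}\Big)^{1/2}.\label{eq:h}
\end{align}
Here $k$ is a large constant, and the coefficients of
$\xi=\sum_i\xi_i(\epsilon,u)\phi_i$ are the unknowns.

For every choice of $\xi$, the function $V_q^{-4}h$ is orthogonal to $T_{L+4}$.
Together with (\ref{eq:inclusions}) and (\ref{eq:H}), this gives the exact
identities
\begin{equation}\label{eq:orth}
\cP=Mq,\qquad \av{h\,D\phi_i}=0,\qquad
\av{\phi_i\,\partial_u(V_q^{-4}h)}
=\frac{d}{du}\av{\phi_iV_q^{-4}h}-\av{\dot\phi_iV_q^{-4}h}=0 .
\end{equation}
The last one removes all time derivatives of the unknowns from (\ref{eq:EL}).

\subsection{Solving for the amplitude}

Using (\ref{eq:orth}) we have
\begin{equation}\label{eq:tested}
\av{\cE\phi_i}=-\epsilon^2\av{\big(S'+3M\partial_u(V_q^{-4}H)\big)\phi_i}
-\av{V D\phi_i}+\av{V^{-1}\eth^2V\,\bar\eth^2V\,\phi_i};
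\end{equation}
while (\ref{eq:ansatz}) gives
\begin{equation}
V=V_q+\epsilon h+\epsilon^2\big(H+2h^2/V_q\big)+O(\epsilon^3).
\end{equation}
The terms $V_q$ and $\epsilon h$ do not contribute to $\av{VD\phi_i}$, and
$\eth^2V=O(\epsilon)$. Hence, for fixed $k$,
$R_i(\epsilon,u,\xi)=\epsilon^{-2}\av{\cE\phi_i}$ is regular, and holomorphic
in the coefficients of $\xi$. By (\ref{eq:H}) and $M(0)=0$, its value at
$\epsilon=0$ is
\begin{equation}\label{eq:R0}
R_i(0,u,\xi)=\av{\big(V_q^{-1}\eth^2h\,\bar\eth^2h-S_J\big)\phi_i}
-2\av{V_q^{-1}h^2D\phi_i}.
\end{equation}

Now let $k\to\infty$. Since $\Pi$ has finite rank, its contribution to $h$ is
$O(k^{-2})$ together with all angular derivatives. Thus
\begin{equation}
h=O(k^{-2}),\qquad \eth^2h=-A\sum_j(\eth n_j)^2\cos(kn_j)+O(k^{-1}).
\end{equation}
By the Riemann--Lebesgue lemma, $\cos(kn_j)\cos(kn_{j'})$ converges weakly to
$\frac12\delta_{jj'}$, uniformly on compact sets of test functions. Moreover
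$|\eth n_j|^2=\frac12(1-n_j^2)$, so that
$\frac12\sum_j|\eth n_j|^4=\frac18(1+\sum_jn_j^4)$. With our choice of $A$,
\begin{equation}\label{eq:limit}
R_i(0,u,\xi)\longrightarrow R_i^\infty(u,\xi)=\av{S_J\,(e^\xi-1)\,\phi_i}.
\end{equation}
The same argument applies to the first derivatives with respect to the $\xi_j$.
The convergence is uniform for $u\in I$ and bounded $\xi$.

The limit vanishes at $\xi=0$, where its Jacobian is the positive definite
matrix $\mathsf N_{ij}(u)=\av{S_J\phi_i\phi_j}$. Choose a closed ball around
$\xi=0$, independent of $u$, on which $\xi\mapsto\xi-\mathsf N^{-1}R^\infty$
has derivative of norm at most $1/4$. Fix $k$ large, and then take $|\epsilon|$
small. Then $\xi\mapsto\xi-\mathsf N^{-1}R$ is a contraction of this ball, for
every $u\in I$. Its unique fixed point solves $R=0$, and is regular by the
implicit function theorem. The right hand side of (\ref{eq:ansatz}) is positive
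for small real $\epsilon$.

We have proved the following. \emph{For every $L\geqslant1$, every compact
interval $I$ and all data (\ref{eq:data}), there is a positive regular function
$V=V_q+O(\epsilon)$ such that, for all sufficiently small $\epsilon>0$, one has
exactly}
\begin{equation}\label{eq:result1}
\boxed{\;\cP=Mq,\qquad \cF=\epsilon^2J,\qquad
\av{\cE\phi}=0\quad\text{for all }\phi\in T_L,\ u\in I.\;}
\end{equation}
The value of the flux follows from (\ref{eq:balance}). Since any nonzero flux
is future timelike, the condition on $J$ is also necessary for a flux that does
not vanish.

\subsection{The equations of motion at all orders}

Let us count powers of $G$ by writing $M=GM_*$, with $g_B$ fixed. First take
$\epsilon=G$, and let $\mathbf f$, $\Upsilon$ and the future timelike vector
$J$ be any analytic functions of $G$, the position and the velocity. The
solutions of the ordinary differential equations
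\begin{equation}\label{eq:allorders}
\boxed{\;\mathbf a=\mathbf f_\perp-\frac{G}{M_*\Upsilon}\,J_\perp,\qquad
\dot q=-\frac{G}{M_*}\,J\;}
\end{equation}
with fixed initial values, $q$ being future timelike, are regular on any
compact interval on which the solution with $G=0$ exists. By
(\ref{eq:result1}), each of them comes with a monopole, given by a convergent
series in $G$, that satisfies (\ref{eq:eom}) and the components $l\leqslant L$
of the field equation exactly. The flux is of order $G^2$, and the remaining
components are of order $G$, as is the $l=2$ component left unsolved in
\cite{GMnull}.

These solutions stay close to $V_q$, which in general differs from $V_\eta$.
This is unavoidable. If $\cF=O(G^2)$, then $\cP/M$ changes only by $O(G)$ on
$I$. If also $V/V_\eta\to1$ uniformly as $G\to0$, then $\cP/M-\bv\to0$, and the
limiting world line is straight. So a small $\hat\gamma V_{\hat\gamma}$ and a
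flux of order $G^2$ are incompatible with a finite acceleration. The same
obstruction can be seen in the final $l=1$ relation of \cite{GMnull}, which
equates $Ma\,(1+O(\hat\gamma))$ to a term of order $\hat\gamma^3$.

A monopole that does follow the world line is obtained with $\epsilon=\sqrt G$.
Given any world line, choose $\mu(u)>0$ with $-\dot\mu>\mu|\mathbf a|$, and set
$q=\mu\bv$ and $J=-M_*\dot q$. Then (\ref{eq:result1}) provides an exact
solution of the components $l\leqslant L$ with
\begin{equation}
U=\bv,\qquad V=\mu^{-1/3}V_\eta\big(1+O(\sqrt G)\big).
\end{equation}
By (\ref{eq:rocket}), the threshold on the mass loss is optimal. In this case
$\cF_\perp=-m\mathbf a$, so the radiation term of (\ref{eq:eom}) is as large as
the acceleration itself.

\section{Monopole dynamics with the complete field equation}
\label{sec:complete}

\subsection{Decoupling and normalization}

We now impose $\cE=0$. This equation evolves $V$ independently of the world
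line, and (\ref{eq:eom}) becomes
\begin{equation}\label{eq:eomvac}
\mathbf a=\mathbf f_\perp+\frac{1}{M\Upsilon}\,\dot\cP_\perp .
\end{equation}
So the exact back reaction is determined by the curve $\cP(u)$.

In terms of $\rho=V^{-2}$ the field equation reads\cite{RT,Chrusciel}
\begin{equation}\label{eq:calabi}
6M\,\dot\rho=\Delta K ;
\end{equation}
hence $\av{\rho}$ is conserved. The metric is unchanged by
$(V,u,r,M)\to(cV,u/c,cr,c^3M)$, and we use this freedom to set
\begin{equation}\label{eq:norm}
\av{V^{-2}}=1 .
\end{equation}
For any other value, our estimates hold after this rescaling.

We rely on Chru\'sciel's theorem\cite{Chrusciel}: for $M>0$ and smooth positive
data at $u=0$, equation (\ref{eq:calabi}) has a unique smooth solution for all
$u\geqslant0$, and $V$ converges smoothly to $U_\infty\cdot\hat l$ for some
unit future timelike vector $U_\infty$. Thus $M$ is the final mass. As for any
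quasilinear parabolic equation, the solution depends smoothly on the data on
bounded time intervals.

\subsection{A lower bound for the luminosity}\label{sec:lum}

In this subsection and the next, $V$ is any smooth positive function satisfying
(\ref{eq:norm}). We work in its Bondi rest frame, where
\begin{equation}\label{eq:rest}
\av{V^{-3}n}=0,\qquad \mu=\av{V^{-3}},\qquad \Lambda=\av{V^{-1}|\eth^2V|^2}.
\end{equation}
Jensen's inequality gives $\mu\geqslant1$ and $s\equiv\av{V}\geqslant1$. Let us
write
\begin{equation}
V=s(1+y),\qquad y=\mathbf b\cdot n+\omega ;
\end{equation}
where $\omega$ contains only harmonics with $l\geqslant2$. In appendix
\ref{ap:average} we show that
\begin{equation}\label{eq:sup}
|\omega|\leqslant\delta\equiv2\sqrt{\Lambda/s}.
\end{equation}

Suppose first that $\nu\equiv6\sqrt\Lambda<1$. Take the polar axis along
$\mathbf b$, and let $x=\cos\theta$ and $b=|\mathbf b|$. For $x>0$ put
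$t=bx-\delta$. Then $1+y\geqslant1+t>0$ on the circle at height $x$, and
$0<1+y\leqslant1-t$ on the circle at height $-x$. The first condition in
(\ref{eq:rest}) therefore implies
\begin{equation}
\int_0^1x\big[(1+t)^{-3}-(1-t)^{-3}\big]dx\geqslant0 .
\end{equation}
The bracket is odd and decreasing in $t$. If $b>2\delta$, pairing $t$ with $-t$
shows that the integral over $[0,2\delta/b]$ is nonpositive, while the
remainder is negative. Hence $b\leqslant2\delta$, and
$|y|\leqslant3\delta\leqslant\nu$.

Next, with $c=1/s\leqslant1$ one has
\begin{equation}
\av{(V^{-1}-c)^2\big(V^{-1}+\tfrac c2\big)}
=\mu-\tfrac32c+\tfrac12c^3\geqslant\mu-1 .
\end{equation}
Let $\kappa=(1+y)^{-1}+(1+y)^{-2}+(1+y)^{-3}$. Writing the left hand side in
terms of $y$, we obtain
\begin{equation}
\mu-1\leqslant\frac12\av{y^2\big[(1+y)^{-2}+2(1+y)^{-3}\big]}
\leqslant\frac{\av{\kappa y^2}}{2(1-\nu)} .
\end{equation}
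Since $\kappa y=1-(1+y)^{-3}$, condition (\ref{eq:rest}) says that $\kappa y$
is orthogonal to $\mathbf b\cdot n$. So $\av{\kappa y^2}=\av{\kappa y\omega}$,
and the Cauchy--Schwarz inequality gives
$\av{\kappa y^2}\leqslant\av{\kappa\omega^2}$. It follows that
\begin{equation}
\mu-1\leqslant\frac{3\av{\omega^2}}{2(1-\nu)^4},
\qquad\text{while}\qquad
\Lambda\geqslant\frac{\av{\omega D\omega}}{1+\nu}\geqslant6(1-\nu)\av{\omega^2}.
\end{equation}
Combining these, and using $(1-\nu)^{5/2}\geqslant1-\frac52\nu$, we find
\begin{equation}
\sqrt\Lambda\geqslant2\sqrt{\mu-1}\,\big(1-15\sqrt\Lambda\big).
\end{equation}
This also holds when $\nu\geqslant1$, because the right hand side is then
nonpositive. Therefore, for every $V$,
\begin{equation}\label{eq:lum1}
\boxed{\;\Lambda\geqslant\frac{4(\mu-1)}{\big(1+30\sqrt{\mu-1}\big)^2}.\;}
\end{equation}
The factor $4$ is optimal. For $V\propto1+\varepsilon P_2(x)$, with $P_2$ the
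Legendre polynomial, the leading terms are $\Lambda=6\varepsilon^2\av{P_2^2}$
and $\mu-1=\frac32\varepsilon^2\av{P_2^2}$.

\subsection{The case of a large mass ratio}

Let now $\mu\geqslant3$. From
$1=\av{V\,V^{-3}}=s\mu+s\av{\omega V^{-3}}\geqslant s\mu(1-\delta)$ we get
$\delta\geqslant2/3$; that is, $s\leqslant9\Lambda$.

Place the north pole at a minimum of $V$, and let $W(x)$ be the average of $V$
over the circle $\cos\theta=x$. By (\ref{eq:norm}), $W(1)=\min V\leqslant1/\mu$.
The dipole cancels in $W(1)+W(-1)$, so (\ref{eq:sup}) gives
$W(-1)\leqslant2s+4\sqrt{s\Lambda}\leqslant30\Lambda$. Define
\begin{equation}
\lambda=\frac{16}{\mu^2}<2,\qquad B=\max_x\frac{W(x)}{\lambda+1-x}.
\end{equation}
Jensen's inequality on each circle yields
\begin{equation}
1\geqslant\frac12\int_{-1}^1\frac{dx}{W^2}
\geqslant\frac{1}{B^2\lambda(\lambda+2)}\geqslant\frac1{4\lambda B^2}.
\end{equation}
Thus $B\geqslant\mu/8$, and $W(1)/\lambda\leqslant\mu/16\leqslant B/2$.

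To bound $B$ from above we use
\begin{equation}\label{eq:green1d}
W(x)=\frac{1+x}2W(1)+\frac{1-x}2W(-1)-\int_{-1}^1\Gamma(x,t)W''(t)\,dt ;
\end{equation}
where $\Gamma=\frac12(1+\min(x,t))(1-\max(x,t))$ satisfies
\begin{equation}
\frac{\Gamma(x,t)}{1-t^2}\leqslant\frac12\min\Big(1,\frac{1-x}{1-t}\Big)
\leqslant\frac12\,\frac{\lambda+1-x}{\lambda+1-t}.
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{eq:avflux}), the integral in
(\ref{eq:green1d}) is bounded in absolute value by
$(\lambda+1-x)\sqrt{2\Lambda B\ln(1+2/\lambda)}$. Since
$\ln(1+2/\lambda)\leqslant2\ln\mu$, division by $\lambda+1-x$ gives
\begin{equation}
B\leqslant\frac B2+15\Lambda+2\sqrt{\Lambda B\ln\mu}
\leqslant\frac{3B}4+\Lambda(15+4\ln\mu).
\end{equation}
Together with $B\geqslant\mu/8$, this proves
\begin{equation}\label{eq:lum2}
\boxed{\;\Lambda\geqslant\frac{\mu}{128\,(4+\ln\mu)}\qquad(\mu\geqslant3).\;}
\end{equation}

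The logarithm cannot be removed. Consider the even function $W=z\ln^2(6/z)$,
with $z=\varepsilon+1-x^2$ and $\varepsilon\to0$, and put
$\ell=\ln(1/\varepsilon)$. The averages $\av{W^{-2}}$ and $\av{W^{-3}}$ are
dominated by the poles, and are comparable to $\varepsilon^{-1}\ell^{-4}$ and
$\varepsilon^{-2}\ell^{-6}$. Also $|W''|\leqslant C\ln(6/z)/z$, so that
$|\eth^2W|^2/W\leqslant C'/z$, which has average $O(\ell)$. For the normalized
function $V=\av{W^{-2}}^{1/2}W$, the ratio $\mu$ is then comparable to
$\varepsilon^{-1/2}$, and $\Lambda=O(\varepsilon^{-1/2}\ell^{-1})=O(\mu/\ln\mu)$.

\subsection{The decay of the back reaction}

We return to a solution of (\ref{eq:calabi}), with $\mu(0)=\mu_0$. By
(\ref{eq:rocket}) and (\ref{eq:lum1}), as long as $\mu>1$,
\begin{equation}\label{eq:ode1}
\frac{d}{du}\Big[\tfrac14\ln(\mu-1)+30\sqrt{\mu-1}+225(\mu-1)\Big]
\leqslant-\frac1M .
\end{equation}
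While $\mu\geqslant3$, inequality (\ref{eq:lum2}) gives
$\frac{d}{du}(4+\ln\mu)^2\leqslant-1/(64M)$. So if $\mu_0\geqslant3$, the value
$3$ is reached before the time $64M(4+\ln\mu_0)^2-1600M$. For $\mu\leqslant3$,
the last two terms in the bracket of (\ref{eq:ode1}) add up to less than $500$.

Integrating (\ref{eq:ode1}), either from $u=0$ or from the first time at which
$\mu\leqslant3$, we conclude that \emph{every solution satisfies, for all
$u\geqslant0$,}
\begin{equation}\label{eq:decay}
\boxed{
\begin{gathered}
\mu(u)-1\leqslant(\mu_0-1)\,e^{-4(u-u_*)/M},\\
u_*=M\min\Big\{30\sqrt{\mu_0-1}+225(\mu_0-1),\;64(4+\ln\mu_0)^2\Big\}.
\end{gathered}}
\end{equation}
The exponent is optimal. The linearization around $V=1$ is $3M\dot V=-DV$, so
for the data $V\propto1+\varepsilon P_2$ the ratio $(\mu(u)-1)/(\mu_0-1)$ tends
to $e^{-4u/M}$ as $\varepsilon\to0$.

By (\ref{eq:rocket}), the path of the Bondi velocity after the time $u$ has
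length
\begin{equation}\label{eq:length}
\int_u^\infty|\dot U|\,du'\leqslant\ln\mu(u).
\end{equation}
Hence the energy still to be radiated, measured in the final rest frame, obeys
\begin{equation}\label{eq:impulse}
\int_u^\infty U_\infty\cdot\cF\,du'=M\big(\mu\,U\cdot U_\infty-1\big)
\leqslant\frac M2\big(\mu(u)^2-1\big).
\end{equation}
In that frame each component of $\cF$ is bounded by $U_\infty\cdot\cF$. So
(\ref{eq:decay}) and (\ref{eq:impulse}) control the whole remaining flux that
enters the equations of motion, for every external force.

\subsection{Initial data with a concentrated burst}

It remains to find which curves $\cP(u)$ occur. Let $\cD_E$ be the set of
smooth positive data $\rho$ with $\av{\rho}=1$ and $\av{\rho^{3/2}}\leqslant E$
in a fixed inertial frame. We denote by $\cP(u;\rho)$ the momentum at time $u$
of the solution with data $\rho$. In appendix \ref{ap:cont} we prove:
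\begin{quote}
(C) \emph{For every $E$ and every $0<u\leqslant\infty$, the map
$\rho\mapsto\cP(u;\rho)$ is uniformly continuous on $\cD_E$ for the $L^1$
distance.}
\end{quote}

This property fails at $u=0$, and that allows us to add momentum to a solution
while hardly changing its future. Given a direction $n_*$, choose smooth
functions $\chi_\sigma\geqslant0$, supported in the cap of radius $\sigma$
around $n_*$, with $M\av{\chi_\sigma^{3/2}}=1$. By H\"older's inequality,
$\av{\chi_\sigma}$ and $\av{\chi_\sigma^{1/2}}$ tend to zero with $\sigma$. For
$e>0$ define
\begin{equation}\label{eq:burst}
\tilde\rho=\frac{\rho+e^{2/3}\chi_\sigma}{1+e^{2/3}\av{\chi_\sigma}} .
\end{equation}
For $X,Y\geqslant0$ one has
$0\leqslant(X+Y)^{3/2}-X^{3/2}-Y^{3/2}\leqslant\frac32X\sqrt Y$. Consequently,
as $\sigma\to0$,
\begin{equation}\label{eq:jump}
\cP(0;\tilde\rho)\longrightarrow\cP(0;\rho)+e\,\hat l(n_*).
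\end{equation}
In particular $\tilde\rho$ stays in a fixed $\cD_E$. Since $\tilde\rho\to\rho$
in $L^1$, property (C) gives
\begin{equation}\label{eq:nojump}
\cP(u;\tilde\rho)\longrightarrow\cP(u;\rho)
\qquad\text{for each }0<u\leqslant\infty .
\end{equation}
Both limits are uniform when $e$ and $\max\rho$ are bounded.

The added momentum is thus radiated in an arbitrarily short time. A related
mechanism, in which concentrated vacuum solutions approach null shells, was
established by Luk and Rodnianski\cite{LukRodnianski}.

\subsection{The possible histories of the momentum}

Let $p_0,\dots,p_N$ be future timelike vectors with $p_N\cdot p_N=M^2$, and
suppose that each $p_{j-1}-p_j$ is future timelike. Each difference is a
positive combination of four linearly independent future null vectors; for
instance, those pointing to the vertices of a regular tetrahedron in its rest
frame. This provides null vectors $\hat l_1,\dots,\hat l_{4N}$ and amplitudes
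$e^*\in(0,\infty)^{4N}$ such that
\begin{equation}
Q_i(e)=p_N+\sum_{i'>i}e_{i'}\hat l_{i'}
\qquad\text{satisfies}\qquad Q_{4j}(e^*)=p_j .
\end{equation}
The affine map $\mathcal Q(e)=(Q_0,Q_4,\dots,Q_{4N-4})$ of $\mathbb R^{4N}$ is
invertible. Let $Z\subset(0,\infty)^{4N}$ be a closed ball centered at $e^*$,
and let $\varepsilon>0$.

We build the solution from its last burst to its first. For $i=4N-1,\dots,0$ we
claim that there are data $\rho_e$, smooth in $e\in Z$, and times
$0=t_i<t_{i+1}<\dots<t_{4N}=\infty$, independent of $e$, such that
\begin{equation}\label{eq:induction}
\|\cP(t_{i'};\rho_e)-Q_{i'}(e)\|<\varepsilon
\qquad\text{for all }i'\geqslant i,\ e\in Z ;
\end{equation}
where $\|\cdot\|$ is the Euclidean norm of the components.

For $i=4N-1$, apply (\ref{eq:burst}) to the Schwarzschild solution of momentum
$p_N$, with amplitude $e_{4N}$ and direction $\hat l_{4N}$. The claim follows
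from (\ref{eq:jump}) and (\ref{eq:nojump}) for small $\sigma$.

Suppose that it holds for some $i\geqslant1$. By continuity and compactness of
$Z$, the strict inequalities (\ref{eq:induction}) persist when $t_i=0$ is
replaced by a small positive time. Now apply (\ref{eq:burst}) to $\rho_e$, with
amplitude $e_i$ and direction $\hat l_i$, and set $t_{i-1}=0$. For small
$\sigma$, the old inequalities survive by (\ref{eq:nojump}), and the new one
holds by (\ref{eq:jump}). This proves the claim.

We now remove the error. Take the family with $i=0$. The vectors
$\cP(\infty;\rho_e)$ and $p_N$ have the same norm, so we can apply to each
solution the boost in their plane that carries the first to the second. This
boost is continuous in $e$ by (C), and differs from the identity by
$O(\varepsilon)$. Let $\mathcal G(e)$ be the list of boosted momenta at the
times $t_0,t_4,\dots,t_{4N-4}$. Then $\mathcal G$ is continuous, and
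$\mathcal G-\mathcal Q=O(\varepsilon)$ on $Z$. For small $\varepsilon$ the map
\begin{equation}
e\longmapsto e^*+e-\mathcal Q^{-1}\big(\mathcal G(e)\big)
\end{equation}
sends $Z$ into itself. By Brouwer's theorem it has a fixed point, at which
$\mathcal G(e)=(p_0,\dots,p_{N-1})$.

Conversely, along any solution the difference between an earlier and a later
momentum is an integral of $\cF$, and so is future timelike or zero.

This completes the proof of our principal statement. \emph{Let
$p_0,\dots,p_N$ be distinct future timelike vectors with $p_N\cdot p_N=M^2$.
There exist a smooth vacuum monopole and times $0=u_0<u_1<\dots<u_N=\infty$
with $\cP(u_j)=p_j$ for all $j$, if and only if}
\begin{equation}\label{eq:result3}
\boxed{\;p_{j-1}-p_j\ \text{ is future timelike for }j=1,\dots,N.\;}
\end{equation}

For $N=1$, let $m_0>M$ be the initial mass and $\chi$ the relative rapidity of
$p_0$ and $p_1$. The condition becomes $m_0^2+M^2>2m_0M\cosh\chi$, that is,
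$\chi<\ln(m_0/M)$. So the recoil speeds of vacuum Robinson--Trautman spacetimes
with these masses fill exactly the interval
\begin{equation}\label{eq:kick}
\boxed{\;0\leqslant v_{\rm recoil}<\frac{m_0^2-M^2}{m_0^2+M^2}.\;}
\end{equation}
The upper end is the classical speed of an ideal photon rocket.

Whole curves can also be prescribed. Between $u_{j-1}$ and $u_j$ the momentum
stays in the causal diamond with vertices $p_j$ and $p_{j-1}$. Taking a fine
partition, every smooth curve with past timelike tangent that ends on the
future mass shell of $M$ is approximated uniformly, up to parametrization, by
momenta of vacuum monopoles. Any smooth path of velocities $U$ of length less
than $\ln\mu_0$ gives such a curve $M\mu U$, by choosing $\mu$ to decrease from
$\mu_0$ to $1$ with $-\mu'>\mu|U'|$. By (\ref{eq:length}), this bound on the
length is optimal.

\section{Final comments}\label{sec:final}

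The calculation of \cite{GMnull} treats two angular components of the field
equation at leading order. We have solved any finite number of them at all
orders, in (\ref{eq:result1}) and (\ref{eq:allorders}). For the complete
equation we have bounded the duration of the back reaction, in
(\ref{eq:decay}), and characterized the impulses that it can produce, in
(\ref{eq:result3}).

These results also limit what the monopole can say about a binary. Finitely
many components admit every timelike flux, so they do not select a radiation
reaction law. The complete equation does determine the flux, but independently
of the force $\mathbf f$. The convergence expected in \cite{GMnull} takes place
only in the sense that $1+\hat\gamma V_{\hat\gamma}$ is asymptotic to
$U_\infty\cdot\hat l/V_\eta$, as already follows from \cite{Chrusciel}. This
limit does not radiate, and it remembers the initial data through $U_\infty$.
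A sustained inspiral therefore requires information on the interaction of the
two bodies that is not contained in (\ref{eq:metric}).

Some limitations should be kept in mind. The constants of section
\ref{sec:finite} depend on $L$ and on the data, and we claim no convergence as
$L\to\infty$. The numerical constants in the delay $u_*$ have not been
optimized. In (\ref{eq:result3}) the momenta are prescribed but the times are
not, and (\ref{eq:decay}) shows that the times cannot be arbitrary. Finally,
the data (\ref{eq:burst}) are smooth but strongly concentrated, and we do not
suggest that they arise in astrophysical mergers.

\appendix

\section{Appendix}

\subsection{Averages over circles and the edth operator}\label{ap:average}

Fix a pole $n_*$, and let $W(x)$ be the average of $V$ over the circle
$n\cdot n_*=x$. One has $|\eth^2W|=\frac12(1-x^2)|W''|$. Up to a constant,
$|\eth^2V|$ is the norm of the trace free Hessian of $V$, and the Hessian
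commutes with rotations. So $|\eth^2W|$ is at most the average of $|\eth^2V|$
over the circle. The Cauchy--Schwarz inequality on each circle then gives
\begin{equation}\label{eq:avflux}
\int_{-1}^1\frac{(1-x^2)^2\,W''^2}{W}\,dx\leqslant8\Lambda .
\end{equation}

The $l=0,1$ part of $V$ takes the value $\frac12\int(1+3x)W\,dx$ at $n_*$. In
the notation of section \ref{sec:lum}, two integrations by parts give
\begin{equation}
s\,\omega(n_*)=W(1)-\frac12\int_{-1}^1(1+3x)W\,dx
=\frac14\int_{-1}^1(1+x)(1-x^2)W''\,dx .
\end{equation}
This is a form of the known Green function of $\eth^2$\cite{Ivancovich}. Since
$\int(1+x)^2W\,dx\leqslant8s$, the Cauchy--Schwarz inequality and
(\ref{eq:avflux}) yield $s|\omega(n_*)|\leqslant2\sqrt{s\Lambda}$, which is
(\ref{eq:sup}).

\subsection{Continuity of the momentum at positive times}\label{ap:cont}

We prove property (C). The tools are the contraction property of Calabi and
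Chen\cite{CalabiChen} and Mabuchi's functional\cite{Mabuchi}, which were
applied to this flow in \cite{Chen}. We include the computations that we need.

The set $\cD_E$ is convex, and it is preserved by the evolution because $\cP^0$
does not increase. Put $t=u/(6M)$ and $g=\rho\,d\Omega^2$. Let $\varphi$ be
initially the solution of $\Delta\varphi=\rho-1$ with zero average, and evolve
it by $\partial_t\varphi=K-1$. By (\ref{eq:calabi}), at all times
\begin{equation}\label{eq:potential}
\Delta\varphi=\rho-1,\qquad \Delta\ln\rho=2-2K\rho .
\end{equation}

A variation $\psi$ of $\varphi$ changes $\ln\rho$ by $\Delta_g\psi$. It
therefore satisfies $\partial_t\psi=-\frac12\Delta_g^2\psi-K\Delta_g\psi$.
Using $\partial_t\rho=\rho\,\Delta_gK$, integration by parts and Bochner's
identity, we find
\begin{equation}\label{eq:contraction}
\frac{d}{dt}\av{\rho\psi^2}
=\av{\rho\big[2K|\nabla\psi|_g^2-(\Delta_g\psi)^2\big]}
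=-2\av{\rho\,\big|\nabla_g^2\psi-\tfrac12g\,\Delta_g\psi\big|_g^2}\leqslant0 .
\end{equation}
The choice $\psi=\partial_t\varphi$ shows that $\mathcal C=\av{\rho(K-1)^2}$
does not increase, as was found in \cite{Lukacs}.

We first bound the solution at a positive time. The functional
$\mathcal K=\av{\rho\ln\rho-|\nabla\varphi|^2}$ is bounded above and below on
$\cD_E$, because $\|\nabla\varphi\|_2\leqslant C\|\rho-1\|_{3/2}$. From
(\ref{eq:potential}),
\begin{equation}
\frac{d\mathcal K}{dt}=\av{(K-1)\big(\Delta\ln\rho+2\Delta\varphi\big)}
=-2\,\mathcal C .
\end{equation}
Hence $\mathcal C(t)\leqslant C(E)/t$. Since $\av{\rho K}=\av{\rho}=1$,
H\"older's inequality gives
\begin{equation}
\|K\rho\|_{6/5}\leqslant\|K\rho^{1/2}\|_2\,\|\rho^{1/2}\|_3
\leqslant(1+\mathcal C)^{1/2}E^{1/3}.
\end{equation}
We apply the elliptic estimate to the second equation in (\ref{eq:potential}),
and use the embedding $W^{2,6/5}\subset C^{1/3}$. As $\ln\rho$ vanishes
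somewhere, we get
\begin{equation}\label{eq:holder}
\|\ln\rho(t)\|_{C^{1/3}}\leqslant C(E,t).
\end{equation}

Now let $\rho_0,\rho_1\in\cD_E$ be two data. Evolve
$\rho_\tau=(1-\tau)\rho_0+\tau\rho_1$, for $0\leqslant\tau\leqslant1$, and take
$\psi=\partial_\tau\varphi_\tau$. Initially,
\begin{equation}
\av{\rho_\tau\psi^2}\leqslant\|\varphi_1-\varphi_0\|_\infty^2
\leqslant C\|\rho_1-\rho_0\|_{6/5}^2
\leqslant C\|\rho_1-\rho_0\|_{3/2}\,\|\rho_1-\rho_0\|_1 .
\end{equation}
By (\ref{eq:contraction}) this bound persists, and by (\ref{eq:holder})
$\rho_\tau(t)$ has a positive lower bound independent of $\tau$. Integration in
$\tau$ gives
\begin{equation}
\|\varphi_1(t)-\varphi_0(t)\|_2^2\leqslant C(E,t)\,\|\rho_1(0)-\rho_0(0)\|_1 .
\end{equation}

So along any sequence of pairs of data whose $L^1$ distance tends to zero,
$\rho_1(t)-\rho_0(t)$ tends to zero as a distribution. By (\ref{eq:holder}) and
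the Arzel\`a--Ascoli theorem it tends to zero uniformly, and then the
difference of the momenta tends to zero. This proves (C) for finite $u$.

Finally, on $\cD_E$ both $\mu$ and $U^0$ are at most $E$. By (\ref{eq:decay})
and (\ref{eq:length}), $\cP(u;\rho)$ converges to $\cP(\infty;\rho)$ uniformly
on $\cD_E$. Property (C) therefore holds for $u=\infty$ as well.

\end{document}
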